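\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oQ}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hc}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Prescribed Mordell--Weil groups over fields of algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an infinite algebraic extension of $\Q$, the group of rational points of an abelian variety often has infinite rank, and its structure is known only for special fields.

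We determine which groups of infinite rank occur. They are exactly the countable ones whose torsion embeds in a finite power of $\Q/\Z$, and the field can always be taken pseudo algebraically closed. The proof is a back-and-forth argument, in which Kummer theory is applied after shrinking the Galois group of the torsion points to a suitable subgroup.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a non-zero abelian variety over a field $K\subset\oQ$. If $K$ is a number field, then $A(K)$ is finitely generated. For bigger fields the rank tends to be infinite. Frey and Jarden \cite{FreyJarden} proved this for the fixed fields of almost all finite tuples of automorphisms. Fehm and Petersen \cite{FP} proved it whenever $K$ is \emph{large}, meaning that every curve with a smooth $K$-point has infinitely many $K$-points. This includes the \emph{pseudo algebraically closed} (PAC) fields, over which every geometrically integral variety has a point.

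Much less is known about the isomorphism type of $A(K)$. It is free modulo torsion if the torsion is finite and $K$ is Galois over a number field defining $A$ \cite{Moon}. Asayama and Taguchi \cite{AT} give further fields for which it is free modulo torsion, and others for which it is not.

We consider the inverse problem: which abelian groups occur at all? This is the counterpart for abelian varieties of Fuchs's problem on the multiplicative groups of fields \cite{Fuchs}, for which May \cite{May} obtained realisations up to a free direct factor. Clark \cite{Clark} realised all free abelian groups by elliptic curves, using towers of function fields. We solve the problem for groups of infinite rank, with no additional factor and without leaving $\oQ$.

\begin{thm}\label{thm:main}
For an abelian group $G$, the following are equivalent:
\begin{enumerate}
\item $G\cong A(K)$ for a non-zero abelian variety $A$ over a PAC field $K\subset\oQ$;
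\item $G\cong A(K)$ for a non-zero abelian variety $A$ over a large field $K\subset\oQ$;
\item $G$ has infinite rank, and $G\cong A(K)$ for an abelian variety $A$ over some field $K\subset\oQ$;
\item $G$ is countable, has infinite rank, and $G_{\mathrm{tors}}$ embeds in $(\Q/\Z)^s$ for some finite $s$.
\end{enumerate}
\end{thm}

Here the rank of $G$ is $\dim_\Q(G\otimes\Q)$, and the torsion need not be a direct summand. The abelian variety can be fixed in advance, once $s$ is given.

\begin{thm}\label{thm:fixed}
Let $A$ be a principally polarised abelian variety of dimension $g$ over a number field $k$, and let $I\le\GL_{2g}(\hZ)$ be the image of $\Gal(\oQ/k)$ acting on its torsion points. Let $G$ be a countable abelian group of infinite rank. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $g\ge4$, $I\supset\Sp_{2g}(\hZ)$, and $G_{\mathrm{tors}}$ embeds in $(\Q/\Z)^{2g-8}$;
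\item[(b)] $g=1$, $I=\GL_2(\hZ)$, and $G_{\mathrm{tors}}$ embeds in $\Q/\Z$ and has no element of order $2$;
\item[(c)] $g=1$, $I$ has index $2$ and maps onto $\GL_2(\F_2)$, and $G$ is torsion-free.
\end{enumerate}
Then there is a PAC field $k\subset K\subset\oQ$ such that $A(K)\cong G$.
\end{thm}

Abelian varieties as in (a) exist over $\Q$ for every $g\ge4$, by Landesman, Swaminathan, Tao and Xu \cite{LSTX}. A curve as in (b) was found by Greicius \cite{Greicius}, and $y^2+y=x^3-x$ over $\Q$ is as in (c) \cite[\S5.5]{Serre}. In particular, every countable torsion-free abelian group of infinite rank is the group of points of this last curve over a field of algebraic numbers. Our method says nothing about groups of finite rank, and we leave that case open.

The field $K$ is built by a back-and-forth through subgroups of finite rank, a technique that Mantova \cite{Mantova} used to construct exponential functions on $\oQ$. There are two difficulties. First, every extension of the field brings new points that we cannot predict, and these have to be matched with unused elements of $G$. Second, adjoining a division point of one point may force another, independent point to become divisible. We prevent this by shrinking the Galois group until divisibility by a prime $\ell$ is decided in a single composition factor of $A[\ell]$.

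Section \ref{sec:cons} describes the construction and deduces both theorems from two propositions on adding points. These are proved in Section \ref{sec:points}, using Hilbert's irreducibility theorem and the Kummer theory of abelian varieties.

\section{The construction}\label{sec:cons}

Throughout, $A$ is an abelian variety of dimension $g$ over a number field $k$, with $\End_{\oQ}(A)=\Z$. This holds in Theorem \ref{thm:fixed}, since an endomorphism commutes with an open subgroup of $I$. We write $M=A(\oQ)$, and $W\cong(\Q/\Z)^{2g}$ for the torsion of $M$. If $X\subset M$ and $F\supset k$, then $F(X)$ is the field generated by the coordinates of the points of $X$. The letter $\ell$ always denotes a prime, and cohomology is continuous.

\subsection{Frames}

We first isolate what we need from the Galois action on $W$.

\begin{defn}
Let $\Sigma_*$ be a closed subgroup of $\Gal(\oQ/k)$ containing $\Gal(\oQ/k(W))$, let $U\le V\le W$ be divisible $\Sigma_*$-stable subgroups, and let $H$ be the image of $\Sigma_*$ in $\Aut(U)$. We call $(\Sigma_*,U,V)$ a \emph{frame} if:
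\begin{enumerate}
\item[(F1)] the image of $\Sigma_*$ in $\Aut(V)$ consists of all the automorphisms that restrict to an element of $H$ on $U$ and induce the identity on $V/U$;
\item[(F2)] $\Sigma_*$ acts on $W/V$ through $H$, and $(W/V)^H=0$;
\item[(F3)] for every $\ell$, the $\F_\ell[H]$-module $U[\ell]$ is absolutely simple, with non-trivial action, and $H^1(H,U[\ell])=0$;
\item[(F4)] for every $\ell$, each composition factor $S$ of $(V/U)[\ell]$ or of $(W/V)[\ell]$ satisfies $S\not\cong U[\ell]$ and $H^1(H,S)=0$.
\end{enumerate}
\end{defn}

By (F3), we have $U^H=0$, and $U$ contains a copy of $\Q/\Z$. Our construction proves the following.

\begin{thm}\label{thm:frame}
Let $(\Sigma_*,U,V)$ be a frame, and let $G$ be a countable abelian group of infinite rank whose torsion embeds in $V/U$. There is a PAC field $k\subset K\subset\oQ$ such that $A(K)\cong G$.
\end{thm}

\subsection{Existence of frames}

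Call a surjection of profinite groups $\Pi\to B$ \emph{minimal} if no proper closed subgroup of $\Pi$ maps onto $B$. These are the Frattini covers of \cite[Ch.~22]{FJ}. By compactness and Zorn's lemma, every surjection restricts to a minimal one. We shall use the following standard fact twice.

\begin{prop}\label{prop:frattini}
Let $\Pi\to B$ be minimal, and let $S$ be a finite simple $B$-module with $H^1(B,S)=0$. Then $H^1(\Pi,S)=0$.
\end{prop}
\begin{proof}
Let $N$ be the kernel and $c:\Pi\to S$ a cocycle. The restriction of $c$ to $N$ is a $\Pi$-equivariant homomorphism, so $c(N)$ is $0$ or $S$. We have $c(\nu\sigma)=c(\nu)+c(\sigma)$ for $\nu\in N$. Thus, if $c(N)=S$, the proper closed subgroup $c^{-1}(0)$ meets every coset of $N$, against minimality. Hence $c$ factors through $B$, and it is a coboundary.
\end{proof}

\begin{prop}\label{prop:frames}
In each case of Theorem \ref{thm:fixed}, there is a frame such that $G_{\mathrm{tors}}$ embeds in $V/U$.
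\end{prop}
\begin{proof}
In each case we give a closed subgroup of $I$, and $\Sigma_*$ is its preimage.

(a) Write the Tate module $\hZ^{2g}$ as $L_1\oplus L_0\oplus L_{-1}$, where $L_1$ and $L_{-1}$ are isotropic of rank $4$ and in perfect duality, and $L_0$ is orthogonal to both. Let
\[
U=L_1\otimes\Q/\Z,\qquad V=(L_1\oplus L_0)\otimes\Q/\Z,
\]
so that $V/U\cong(\Q/\Z)^{2g-8}$. Take the symplectic automorphisms that preserve $L_1$, have determinant $1$ on it, and act trivially on $L_1^\perp/L_1$. Then $H=\SL_4(\hZ)$.

For $u\in L_1$ and $w\in L_0$, the map $x\mapsto x+\langle x,w\rangle u+\langle x,u\rangle w$ is symplectic. It fixes $L_1$, and it sends $x\in L_0$ to $x+\langle x,w\rangle u$. The maps $\langle\,\cdot\,,w\rangle u$ generate $\Hom(L_0,L_1)$, so (F1) holds. The action on $W/V$ is contragredient to that on $U$, which gives (F2).

The elementary matrices $e_{ij}$ generate a dense subgroup of $H$ and are commutators, so $H^1(H,\F_\ell)=0$. The module $U[\ell]=\F_\ell^4$ is absolutely simple. It is not isomorphic to its dual, because the $e_{ij}$ with $j\ne1$ fix a non-zero vector but no non-zero covector. The two modules are exchanged by the transpose-inverse automorphism of $H$, so it only remains to show that $H^1(H,\F_\ell^4)=0$.

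Let $c$ be a cocycle. Given $i\ne j$ and $q\ne i$, choose $p\notin\{i,j,q\}$. Then $e_{ij}$ commutes with $e_{pq}$, so
\[
(e_{pq}-1)\,c(e_{ij})=(e_{ij}-1)\,c(e_{pq}).
\]
Comparing the $p$-th coordinates, we see that the $q$-th coordinate of $c(e_{ij})$ vanishes. So in the affine action defined by $c$, the matrix $e_{ij}$ adds $x_j+a_{ij}$ to the coordinate $x_i$, for some $a_{ij}\in\F_\ell$, and leaves the others unchanged. For distinct $i,j,q$, the relation $[e_{ij},e_{jq}]=e_{iq}$ gives $a_{iq}=a_{jq}$. Hence $a_{ij}=b_j$ depends only on $j$. The point $-(b_1,\dots,b_4)$ is then fixed, so $c$ is a coboundary.

In the other two cases we use that a module has trivial $H^1$ if some finite normal subgroup, of order prime to that of the module, has no non-zero fixed points on it.

(b) Let $R=\prod_{\ell\ne2}\Z_\ell$, and take
\[
S_3\times\left\{\begin{pmatrix}\pm1&r\\0&1\end{pmatrix}:r\in R\right\}\le\GL_2(\Z_2)\times\GL_2(R),
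\]
where $S_3\le\GL_2(\Z)$ maps isomorphically onto $\GL_2(\F_2)$. Let $V=W$, and let $U$ be the sum of the $2$-primary part of $W$ and of the first coordinate axis in its odd part. Then $V/U$ is the odd part of $\Q/\Z$, and $H=S_3\times\{\pm1\}$. Conditions (F1) and (F2) are clear. For (F3), use the normal subgroup $A_3$ if $\ell=2$, and $\{\pm1\}$ otherwise. Condition (F4) holds because $\Hom(H,\F_\ell)=0$ for odd $\ell$.

(c) Let $B$ be the image of $I$ in $\prod_\ell\GL_2(\F_\ell)$. It has index at most $2$, so it contains $A_3\times\prod_{\ell\ne2}\SL_2(\F_\ell)$. It also maps onto $\GL_2(\F_2)$, so every $W[\ell]$ is an absolutely simple $B$-module. Using $A_3$, or the centre of $\SL_2(\F_\ell)$, we get $H^1(B,W[\ell])=0$. Choose a closed $H\le I$ such that $H\to B$ is a minimal surjection, and let $U=V=W$. Then (F3) follows from Proposition \ref{prop:frattini}, and the other conditions are trivial.
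\end{proof}

\subsection{Stages}

From now on a frame is fixed. We consider pairs of groups $\Gamma\le D\le M$ such that
\begin{enumerate}
\item[(S1)] $D$ is divisible of finite rank, $V=U\oplus(D\cap W)$, and $D/\Gamma$ is torsion.
\end{enumerate}
For such a pair, the profinite group
\[
\Hc(D,\Gamma)=\Hom(D/\Gamma,U)\rtimes H
\]
acts faithfully on $U\oplus D$ by $(f,h)(u+d)=hu+f(d)+d$.

\begin{defn}
A \emph{stage} is a triple $(\Sigma,D,\Gamma)$, where $\Sigma$ is a closed subgroup of $\Sigma_*$, the pair $(D,\Gamma)$ satisfies (S1), and:
\begin{enumerate}
\item[(S2)] $\Sigma$ preserves $U\oplus D$, and its image in $\Aut(U\oplus D)$ is $\Hc(D,\Gamma)$;
\item[(S3)] the fixed field of $\Sigma$ is contained in $F(W+D)$ for some number field $F\supset k$.
\end{enumerate}
\end{defn}

The points of $\Gamma$ are rational over the fixed field of $\Sigma$. The point of (S2) is that we can enlarge $\Gamma$ freely inside $D$:
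\begin{enumerate}
\item[$(*)$] if $(\Sigma,D,\Gamma)$ is a stage, $\Gamma\le\Gamma'\le D$, and $\Sigma'$ is the pointwise stabiliser of $\Gamma'$ in $\Sigma$, then $(\Sigma',D,\Gamma')$ is a stage.
\end{enumerate}
Indeed, $\Sigma'$ is the preimage of $\Hc(D,\Gamma')\le\Hc(D,\Gamma)$, and it still contains $\Gal(\oQ/F(W+D))$.

\subsection{The back-and-forth}

Let $G$ be as in Theorem \ref{thm:frame}. Enumerate $G$ and $M$. Let $C_0,C_1,\dots$ list the integral closed curves in affine spaces over $\oQ$, each one infinitely many times. Fix also a geometrically integral curve $C\subset A$ defined over $k$, which exists by Bertini's theorem.

We define stages $(\Sigma_n,D_n,\Gamma_n)$, subgroups $G_n\le G$ of finite rank with $G/G_n$ torsion-free, and isomorphisms $\psi_n:G_n\to\Gamma_n$. We write $K_n$ for the fixed field of $\Sigma_n$.

Let $D_0$ be a complement of $U$ in $V$. By (F1), $(\Sigma_*,D_0,0)$ is a stage. Let $G_0=G_{\mathrm{tors}}$, let $\psi_0$ be an isomorphism of $G_0$ onto a subgroup $\Gamma_0\le D_0$, and obtain $\Sigma_0$ from $(*)$. We pass from $n$ to $n+1$ in three steps.

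\begin{enumerate}
\item If $C_n$ is defined over $K_n$, we apply Proposition \ref{prop:curves} to $C_n$. In any case, we then apply it to $C$. This gives a stage $(\Sigma,D_n,\Gamma_n)$ with $\Sigma\le\Sigma_n$ and $M^\Sigma\ne\Gamma_n$. If $C_n$ is defined over $K_n$, then $\Sigma$ also fixes a point of $C_n$.

\item Let $P$ be the first point of $M^\Sigma\setminus\Gamma_n$. By Proposition \ref{prop:absorb}, there is a stage $(\Sigma',D_{n+1},\Gamma_n\oplus\Z Q)$ with $\Sigma'\le\Sigma$, where $Q$ has infinite order and $P\in\Gamma_n\oplus\Z Q$.

\item Let $y$ be the first element of $G\setminus G_n$, which exists since $G$ has infinite rank. Let $G_{n+1}$ consist of the elements of $G$ having a positive multiple in $G_n\oplus\Z y$. We extend $\psi_n$ by $y\mapsto Q$, and then, since $D_{n+1}$ is divisible, to a homomorphism $\psi_{n+1}:G_{n+1}\to D_{n+1}$. We let $\Gamma_{n+1}$ be its image, and obtain $\Sigma_{n+1}\le\Sigma'$ from $(*)$.
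\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:frame}]
The map $\psi_{n+1}$ is injective on $G_n\oplus\Z y$, so its kernel is torsion. All the torsion of $G$ lies in $G_n$, so the kernel is trivial. Thus the construction can be continued indefinitely.

Let $K=\bigcup_nK_n$. By the choice of $y$ in step (3), the $G_n$ exhaust $G$. A point of $A(K)$ is fixed by $\Sigma_n$ for all large $n$. By the choice of $P$ in step (2), it belongs to some $\Gamma_n$. Therefore $\bigcup_n\psi_n$ is an isomorphism of $G$ onto $A(K)$.

A geometrically integral affine curve over $K$ is defined over $K_n$ for all large $n$, so it receives a point in step (1). By Bertini's theorem, every geometrically integral variety of positive dimension over $K$ contains such a curve. Hence $K$ is PAC.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:fixed}]
Theorem \ref{thm:fixed} follows from Theorem \ref{thm:frame} and Proposition \ref{prop:frames}. In Theorem \ref{thm:main}, (1) implies (2) because PAC fields are large, (2) implies (3) by the theorem of Fehm and Petersen, and (3) clearly implies (4). Given (4), choose $g$ with $2g-8\ge s$. By \cite{LSTX}, some principally polarised abelian variety of dimension $g$ over $\Q$ has $I=\operatorname{GSp}_{2g}(\hZ)$. Theorem \ref{thm:fixed}(a) then gives (1).
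\end{proof}

\section{Adding points to a stage}\label{sec:points}

It remains to prove the two propositions used in steps (1) and (2). The first one enlarges the field while keeping $D$ and $\Gamma$.

\begin{prop}\label{prop:curves}
Let $(\Sigma,D,\Gamma)$ be a stage, let $K$ be the fixed field of $\Sigma$, and let $C$ be a geometrically integral curve over $K$. There is a point $x\in C(\oQ)\setminus C(K)$ such that $(\Sigma_x,D,\Gamma)$ is a stage, where $\Sigma_x$ is the stabiliser of $x$.
\end{prop}
\begin{proof}
Let $F_0\subset K$ be a number field defining $C$. Choose $F\supset F_0$ as in (S3), and so large that a maximal independent set of points of $D$ is rational over $F$. Then $\Omega=F(W+D)$ is Galois over $F$, and $\Gal(\Omega/F(W))$ is abelian. Hence every non-abelian composition factor of a finite quotient of $\Gal(\Omega/F)$ is a subquotient of some $\GL_{2g}(\F_\ell)$.

We claim that $S_d$ is not a quotient of $\Gal(\Omega/F)$ when $d$ is large. Fix two primes greater than $2g$. For each $\ell$, one of them, say $p$, is different from $\ell$. The $p$-subgroups of $\GL_{2g}(\F_\ell)$ are abelian, since their representations over $\overline{\F}_\ell$ are sums of irreducible ones of $p$-power degree. On the other hand, $A_d$ has a non-abelian $p$-subgroup as soon as $d\ge p^2$. This proves the claim.

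Embed the smooth projective model of $C$ in a projective space over $F_0$, with large degree $d$. The geometric monodromy group of its hyperplane sections is $S_d$ \cite[Ch.~III, \S1]{ACGH}. Every Hilbert set over $F$ contains a Hilbert set over $F_0$ \cite[Cor.~12.2.3]{FJ}. So there is a hyperplane over $F_0$ whose section consists of $d$ smooth points of $C$ and has Galois group $S_d$ over $F$. Its Galois group over $\Omega$ is a normal subgroup of $S_d$. It is non-trivial by the claim, hence transitive.

Let $x$ be a point of this section. Then $[\Omega(x):\Omega]=d=[F_0(x):F_0]$. Since $F_0\subset K\subset\Omega$, the field $K(x)$ has degree $d$ over $K$ and is linearly disjoint from $\Omega$ over $K$. Thus $\Sigma_x$ and $\Sigma$ have the same image in $\Aut(W+D)$, which gives (S2). Condition (S3) holds with $F(x)$.
\end{proof}

To enlarge $D$ we need some properties of the groups $\Hc(D,\Gamma)$. The argument for the last one is of the kind used by Bashmakov and Ribet in Kummer theory; see \cite{Ribet}.

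\begin{prop}\label{prop:groups}
Let $(D,\Gamma)$ satisfy (S1), and let $\Hc=\Hc(D,\Gamma)$.
\begin{enumerate}
\item If a subgroup $\Pi\le\Sigma_*$ preserves $U\oplus D$ and has image $\Hc$, then $(W+D)^\Pi=\Gamma$.
\item If $S$ is one of the composition factors in (F4), then $H^1(\Hc,S)=0$.
\item If a closed subgroup $B\le\Hc$ maps onto $H$, and $(U\oplus D)^B=\Gamma$, then $B=\Hc$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The quotient $(W+D)/(U\oplus D)\cong W/V$ has no non-zero fixed points, by (F2). Suppose that $u+d\in U\oplus D$ is fixed. Then $u\in U^H=0$, and $f(d)=0$ for all $f\in\Hom(D/\Gamma,U)$. Since $U$ contains $\Q/\Z$, this means that $d\in\Gamma$.

For the other two statements, let $N=\Hom(D/\Gamma,U)$. Since $U$ is divisible, restriction gives an isomorphism
\[
N/\ell N\cong\Hom\bigl((D/\Gamma)[\ell],U[\ell]\bigr).
\]
The group $(D/\Gamma)[\ell]$ is finite, so this is a finite power of the absolutely simple module $U[\ell]$. It follows that every maximal open $H$-submodule of $N$ has the form
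\[
N_d=\{f\in N:f(d)=0\},\qquad\text{where } d\in D\setminus\Gamma\text{ and }\ell d\in\Gamma
\]
for some $\ell$, and that $N/N_d\cong U[\ell]$.

(2) By the above and (F4), there is no non-zero continuous $H$-homomorphism $N\to S$. As $H^1(H,S)=0$, the claim follows from the inflation-restriction sequence.

(3) Since $B$ maps onto $H$, the intersection $B\cap N$ is a closed $H$-submodule of $N$. If $B\ne\Hc$, it is proper, so it is contained in some $N_d$. The cocycle $\sigma\mapsto\sigma d-d$ from $B$ to $U[\ell]$ then factors through $H$. By (F3), it equals $\sigma\mapsto\sigma u-u$ for some $u\in U[\ell]$. Thus $d-u$ is fixed by $B$ and is not in $\Gamma$, a contradiction.
\end{proof}

The arithmetic input is the following theorem. It comes from the work of Ribet \cite{Ribet} together with results of Faltings and Serre; see \cite[Theorem~1]{Bertrand}, and also \cite{Hindry}. Recall that $\End_{\oQ}(A)=\Z$.

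\begin{thm}\label{thm:kummer}
Let $F\supset k$ be a number field, let $\Lambda\le A(F)$ be generated by finitely many $\Z$-linearly independent points, and let $\Delta$ be the group of the points of $M$ having a positive multiple in $\Lambda$. Then the image of the homomorphism
\[
\Gal(\oQ/F(W))\to\Hom\bigl(\Delta/(W+\Lambda),W\bigr),\qquad\sigma\mapsto(x\mapsto\sigma x-x),
\]
has finite index.
\end{thm}

We can now absorb an arbitrary rational point, as required in step (2).

\begin{prop}\label{prop:absorb}
Let $(\Sigma,D,\Gamma)$ be a stage and let $P\in M^\Sigma\setminus\Gamma$. There is a stage $(\Sigma',D',\Gamma')$ such that $\Sigma'\le\Sigma$, $D\le D'$, $P\in\Gamma'$, and $\Gamma'=\Gamma\oplus\Z Q$ for some point $Q$ of infinite order.
\end{prop}
\begin{proof}
Let $\Delta_0=W+D$. This group is divisible and contains $W$, so $M/\Delta_0$ is a $\Q$-vector space. By Proposition \ref{prop:groups}(1), $P\notin\Delta_0$. Let $\Delta\le M$ be the preimage of the line spanned by $P$. Every point of $\Delta$ has a positive multiple in $\Gamma+\Z P$, which is fixed by $\Sigma$. Hence $\Sigma$ preserves $\Delta$ and acts trivially on $\Delta/W$.

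We first shrink $\Sigma$ so that suitable division points of $P$ are only moved by elements of $U$. Choose a closed $\Pi\le\Sigma$ such that $\Pi\to\Hc(D,\Gamma)$ is a minimal surjection. By Propositions \ref{prop:groups}(2) and \ref{prop:frattini}, $H^1(\Pi,S)=0$ for all the modules $S$ in (F4). The group $W/U$ is an increasing union of finite modules with these composition factors, so $H^1(\P,W/U)=0$. By (F1) and (F2), we also have $(W/U)^\Pi=V/U$. Taking invariants, we obtain an exact sequence
\[
0\to V/U\to(\Delta/U)^\Pi\to\Delta/W\to0.
\]
Let $X\le\Delta$ be the preimage of the middle term. Then $X\cap W=V$, $X+W=\Delta$, and $X$ contains $U\oplus D$ and $P$. It is divisible, because $V$ and $X/V\cong\Delta/W$ are. Define
\[
\Sigma'=\{\sigma\in\Sigma:\sigma x-x\in U\text{ for all }x\in X\},\qquad\Gamma'=X^{\Sigma'}.
\]
Then $\Sigma'$ is a closed subgroup containing $\Pi$, and $\Gamma'$ contains $\Gamma$ and $P$. By Proposition \ref{prop:groups}(1), $\Gamma'\cap\Delta_0=\Gamma$. Thus $\Gamma'/\Gamma$ is a non-zero subgroup of $\Delta/\Delta_0\cong\Q$.

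Next we show that this subgroup is cyclic. Let $\Lambda$ be generated by $P$ and a maximal independent set of points of $D$. Choose $F$ as in (S3) for the given stage, and so large that $\Lambda\le A(F)$. Let $m$ be the index in Theorem \ref{thm:kummer}, and choose an embedding
\[
f:\Delta/(\Delta_0+\Z P)\cong\Q/\Z\to U.
\]
There is a $\sigma\in\Gal(\oQ/F(W))$ such that $\sigma x=x+mf(x)$ for all $x\in\Delta$. It fixes $F(\Delta_0)$, so it belongs to $\Sigma$. As $f$ takes values in $U$, it belongs to $\Sigma'$. Hence every $x\in\Gamma'$ satisfies $f(mx)=0$, that is, $mx\in\Delta_0+\Z P$. Therefore $\Gamma'/\Gamma$ is infinite cyclic, and we can write $\Gamma'=\Gamma\oplus\Z Q$ with $Q\notin\Delta_0$.

No non-zero multiple of $Q$ lies in $\Delta_0$, so $D+\Z Q$ meets $U$ trivially. Since $U$ is divisible, it has a complement $D'$ in $X$ that contains $D+\Z Q$. The group $D'$ is divisible, and it has the same finite rank as $\Gamma'$. Moreover $V=X\cap W=U\oplus(D'\cap W)$. This proves (S1).

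The group $\Sigma'$ acts trivially on $X/U$ and on $\Gamma'$, so its image in $\Aut(X)$ is a closed subgroup of $\Hc(D',\Gamma')$. This image maps onto $H$, because $\Pi\le\Sigma'$, and its group of fixed points is $\Gamma'$ by definition. Proposition \ref{prop:groups}(3) now gives (S2). Finally, $\Gal(\oQ/F(\Delta))\le\Sigma'$ and $\Delta=W+D'$, which gives (S3).
\end{proof}

\begin{rem}
The exponent $2g-8$ in Theorem \ref{thm:fixed}(a) cannot be replaced by $2g$. Over a PAC field we have $H^1(K,A)=0$, so $A(K)/\ell A(K)\cong H^1(K,A[\ell])$. If $A[\ell]\subset A(K)$, the dimension of this space is infinite or a multiple of $2g$. Hence the group $(\Z/\ell\Z)^{2g}\oplus\Z\oplus\Q^{(\omega)}$ does not occur over a PAC field in dimension $g$, although it does in dimension $g+4$.
\end{rem}

\begin{rem}
If transcendental extensions are allowed and we do not ask for a PAC field, the countability of $G$ can be dropped, by adjoining generic points as in \cite{Clark}. Choose a countable $G_0\le G$ of infinite rank with $G/G_0$ torsion-free, and identify it with $A(K)$ using Theorem \ref{thm:fixed}. If $G_0\le G_1\le G$ and $G_1/G_0\cong\Z^r$, the homomorphisms $G_1\to A$ extending this identification form a variety $X(G_1)\cong A^r$ over $K$. Since $\End(A)=\Z$, evaluation identifies $G_1$ with the group of points of $A$ over $K(X(G_1))$. The restriction maps between these varieties are dominant, and the direct limit $L$ of their function fields satisfies $A(L)\cong G$.
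\end{rem}

\end{document}
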